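\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=red,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\pis}{\mathfrak{Pis}}
\newcommand{\simh}{\approx}
\newcommand{\iso}{\overset{\sim}{\longrightarrow}}
\newcommand{\cl}[1]{\langle #1\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ker}{Ker}

\title[Homotopy classification by row operations]{Homotopy classification of Leavitt path algebras by row operations}
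\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Corti\~nas and Montero proved, by means of bivariant algebraic $K$-theory, that a purely infinite simple Leavitt path algebra of a finite graph over a field is determined up to polynomial homotopy equivalence by its Grothendieck group and the class of its identity. We give a short elementary proof of their theorem, in both its unital and its nonunital form. The only $K$-theoretic input is the presentation of $K_0$ by vertices. The rest is Gaussian elimination in a $2\times 2$ block matrix, row reduction of an integer matrix, and Yoneda's argument.
\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be a finite directed graph, with vertex set $E^0$, edge set $E^1$ and source and range maps $s,r$, and let $L(E)$ be its Leavitt path algebra over a field $\ell$ \cite{aas}. For the corresponding $C^*$-algebras, in the purely infinite simple case, $K_0$ determines the homotopy type, by work of Cuntz \cite{cuntz}, and even the stable isomorphism class, by work of R\o rdam \cite{ror}. Whether $K_0$ and the class of the identity determine a purely infinite simple $L(E)$ up to isomorphism is known as the algebraic Kirchberg--Phillips question \cite{alps,ch}. Corti\~nas and Montero answered the homotopy version of this question in \cite[Theorems 1.1 and 6.1]{cm2}, and our purpose is to give an elementary proof of their result.

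To state it, we fix some notation. Algebras are over $\ell$, and homomorphisms need not be unital. \emph{Homotopy} of homomorphisms $A\to B$ is the equivalence relation $\simh$ generated by $\ev_0H\simh\ev_1H$, where $H:A\to B[t]$ is a homomorphism; it is compatible with composition. By $\phi\simh_{M_2}\psi$ we mean that $\iota_2\phi\simh\iota_2\psi$, where $\iota_2:B\to M_2B$, $\iota_2(b)=\diag(b,0)$. The following is proved below as Theorem \ref{thm:main}.

\begin{thm}[Corti\~nas--Montero]\label{intro:main}
Let $E$ and $F$ be finite graphs whose Leavitt path algebras are purely infinite simple. For every group isomorphism $\xi:K_0(L(E))\to K_0(L(F))$ there are nonzero homomorphisms $\phi:L(E)\to L(F)$ and $\psi:L(F)\to L(E)$ with
\[
K_0(\phi)=\xi,\quad K_0(\psi)=\xi^{-1},\quad \psi\phi\simh_{M_2}\id_{L(E)},\quad \phi\psi\simh_{M_2}\id_{L(F)}.
\]
When $\xi[1_{L(E)}]=[1_{L(F)}]$, one can arrange in addition that $\phi$ and $\psi$ are unital and that $\psi\phi\simh\id_{L(E)}$ and $\phi\psi\simh\id_{L(F)}$.
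\end{thm}

The proof in \cite{cm2} lifts $\xi$ to an isomorphism in the bivariant $K$-theory category $kk$, and then identifies $kk(L(E),L(F))$ with the set of nonzero $M_2$-homotopy classes of homomorphisms. It relies on the universal coefficient theorem of \cite{cm1}, on the $K$-regularity of Leavitt path algebras, on explicit generators for their $K_1$, and on algebraic versions of several lemmas from \cite{ror}. A later proof by Corti\~nas \cite{inv} allows more general ground rings and also treats involutions; it uses Poincar\'e duality in bivariant $K$-theory. The outline in the survey \cite[Theorem 5.9.1]{ch} and Arnone's graded analogue \cite{arn} go through bivariant $K$-theory as well, and we know of no earlier proof that does not.

None of these tools appears below. Apart from the defining relations of $L(E)$, we need only the computation of its monoid of projective modules by Ara, Moreno and Pardo \cite{amp}, recalled in Section \ref{sec:maps}. The idea is as follows. A homomorphism $L(E)\to R$ gives a projective $R$-module for each generator $v$ of $K_0(L(E))$ and an isomorphism of modules for each relation $v=\sum_{s(e)=v}r(e)$. Such data make sense for any finite presentation $\Pi$ of an abelian group, whether or not it comes from a graph. Taken up to isomorphism and homotopy, they form a set $X_\Pi(R)$. If $R$ is purely infinite simple, then direct summands of isomorphisms can be cancelled up to homotopy, and it follows that adding one relation to another does not change $X_\Pi(R)$. Thus row reduction turns $\xi$ into an isomorphism between the functors attached to $E$ and $F$. Evaluating it and its inverse at the identity maps yields $\phi$ and $\psi$. This argument proves all of Theorem \ref{intro:main}; it does not recover the comparison with $kk$ or the extensions in \cite{inv}.

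Several ingredients have precedents. Realizing relations by isomorphisms of projective modules is Bergman's construction \cite{berg}, which was applied to graphs in \cite{amp}. Preusser \cite{preu} studied moves on monoid presentations that preserve the isomorphism or Morita class of Bergman's algebras, and related them to Tietze transformations. Row operations on $I-A_E$, for $A_E$ the incidence matrix, are central to \cite{franks} and, through it, to \cite{alps}. Our cancellation statement, Proposition \ref{prop:cancel}, is a form of results on $K_0$ and $K_1$ from \cite[Section 2]{agp} and \cite[Proposition 2.8]{cm2}; we prove it directly, by an elimination argument in the style of Menal and Moncasi \cite{mm}. The construction in Proposition \ref{prop:lift} is like that of \cite[Theorem 3.1]{cm2}, and the removal of inner automorphisms at the very end is taken from the proof of \cite[Theorem 6.1]{cm2}. What we add is Theorem \ref{thm:natural}, an elementary counterpart of the classification of $L(E)$ in $kk$ given in \cite{cm1}, and the observation that it suffices.

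The article has four more sections. Section \ref{sec:cancel} establishes cancellation up to homotopy. In Section \ref{sec:pres} we introduce the functors $X_\Pi$ and lift group isomorphisms to natural bijections between them. Section \ref{sec:maps} relates these functors to homomorphisms out of $L(E)$, and Section \ref{sec:main} contains the proof of Theorem \ref{intro:main}.

\section{Idempotents and isomorphisms over a purely infinite simple algebra}\label{sec:cancel}

For a unital algebra $R$, let $\cP(R)$ be the category whose objects are the idempotent square matrices over $R$, and whose morphisms $P\to Q$ are the matrices $a$ with $a=QaP$. Composition is matrix multiplication, and $\oplus$ is block sum. We write $R$ also for the object given by the $1\times1$ matrix $1$. The category $\cP(R)$ is equivalent to that of finitely generated projective right modules. In particular, $Q$ is isomorphic to a direct summand of $P$ if and only if there are $x:Q\to P$ and $y:P\to Q$ with $yx=1_Q$; we then write $Q\preceq P$. Any homomorphism $R\to R'$, unital or not, acts entrywise as a functor $\cP(R)\to\cP(R')$ which commutes with $\oplus$.

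A nonzero unital algebra $R$ is \emph{purely infinite simple} if it is not a division ring and for every $0\neq z\in R$ there are $b,c\in R$ with $bzc=1$. (See \cite[Theorem 1.6]{agp} for the equivalence with the definition by infinite idempotents.) A nonzero homomorphism out of such an algebra is injective. Hence the unital purely infinite simple algebras and the nonzero homomorphisms between them form a category, which we call $\pis$.

\begin{lem}\label{lem:factor}
Let $R\in\pis$ and $Q\in\cP(R)$.
\begin{itemize}
\item[i)] If $a:P\to P'$ is a nonzero morphism, then there are $x:Q\to P$ and $y:P'\to Q$ such that $yax=1_Q$.
\item[ii)] If $P\neq0$, then $P\cong T\oplus Q$ for some $T\neq 0$.
\end{itemize}
\end{lem}
\begin{proof}
For $Q=R$, part i) follows by applying the definition to a nonzero entry of $a$. For the general case it is therefore enough to show that $Q\preceq R$. Take a nonzero nonunit $z\in R$ and write $bzc=1$. The idempotents $zcb$ and $cbz$ are nonzero, and they are not both $1$. So $R$ contains an idempotent $p\neq0,1$. By the case already proved, $R\oplus R\preceq p\oplus(1-p)\cong R$. Thus $R^n\preceq R$ for all $n$, and so $Q\preceq R$. For ii), note that $R\oplus Q\preceq P$, by i) applied to $a=1_P$.
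\end{proof}

Two isomorphisms $\theta_0,\theta_1:P\to Q$ in $\cP(R)$ are \emph{homotopic}, written $\theta_0\simh\theta_1$, if there is an isomorphism $\theta(t):P\to Q$ in $\cP(R[t])$ with $\theta(0)=\theta_0$ and $\theta(1)=\theta_1$. This is an equivalence relation: if $\theta'(t)$ goes from $\theta_1$ to $\theta_2$, then $\theta'(t)\theta_1^{-1}\theta(t)$ goes from $\theta_0$ to $\theta_2$. It is compatible with composition, inverses, direct sums and algebra homomorphisms. Let $\pi_0(P,Q)$ be the set, possibly empty, of homotopy classes of isomorphisms $P\to Q$. An elementary block matrix is homotopic to the identity, as one sees by multiplying its off-diagonal block by $t$. Hence adding a multiple of one block row or column of an isomorphism to another does not change its class.

\begin{prop}\label{prop:cancel}
Let $R\in\pis$, let $P,P'\in\cP(R)$ be nonzero, and let $\eta:Q\to Q'$ be an isomorphism in $\cP(R)$. Then the following map is bijective:
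\[
\pi_0(P,P')\to\pi_0(P\oplus Q,P'\oplus Q'),\qquad [\theta]\mapsto[\theta\oplus\eta].
\]
In particular, $P\oplus Q\cong P'\oplus Q$ implies $P\cong P'$.
\end{prop}
\begin{proof}
Composing with $1_{P'}\oplus\eta^{-1}$, we reduce to the case $\eta=1_Q$. To prove surjectivity, consider an isomorphism
\[
\begin{bmatrix}a&b\\ c&d\end{bmatrix}:P\oplus Q\to P'\oplus Q.
\]
We perform row and column operations on it, keeping the names $a,b,c,d$ for the entries at each stage. If $a=0$, then $b\neq0$ because $P'\ne 0$. By Lemma \ref{lem:factor} i), $1_P$ then factors through $b$, so there is $z:P\to Q$ with $bz\neq0$; add the second column times $z$ to the first. Thus we may assume that $a\neq0$. Choose $x,y$ with $yax=1_Q$. Adding the first column times $x(1_Q-yb)$ to the second, we achieve $yb=1_Q$. Adding $(1_Q-d)y$ times the first row to the second, we achieve $d=1_Q$. Two more operations clear $b$ and $c$. The result is an isomorphism of the form $\theta\oplus1_Q$, and so $\theta$ is an isomorphism.

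For injectivity, suppose that $\theta\oplus 1_Q\simh\theta'\oplus 1_Q$ and put $u=\theta^{-1}\theta'$. We have $u\oplus1_Q\simh1$ and must show that $u\simh1$. Both conditions are invariant under conjugating $u$ by an isomorphism, so by Lemma \ref{lem:factor} ii) we may assume that $P=P_0\oplus R$ with $P_0\neq0$. By surjectivity, $u\simh u_0\oplus1_R$ for some automorphism $u_0$ of $P_0$. By Lemma \ref{lem:factor} ii) again, $R\cong R\oplus Q\oplus T$ for some $T$. Hence $u_0\oplus1_R$ is conjugate to
\[
u_0\oplus1_R\oplus1_Q\oplus1_T\simh u\oplus1_Q\oplus1_T\simh1.\qedhere
\]
\end{proof}

\section{Lifting group isomorphisms to natural bijections}\label{sec:pres}

A \emph{presentation} $\Pi$ consists of a finite nonempty set $V$ of \emph{generators} and a list of \emph{relations} $(a_1,b_1),\dots,(a_n,b_n)$, where $a_i$ and $b_i$ are words in the alphabet $V$. Words are always nonempty. We call $\Pi$ \emph{square} if $n=|V|$. Write $\bar a\in\Z^V$ for the sum of the letters of a word $a$. The \emph{matrix} of $\Pi$ is the integer matrix with rows $\bar a_i-\bar b_i$. Let $N_\Pi\subset\Z^V$ be the subgroup generated by these rows, and put $G_\Pi=\Z^V/N_\Pi$.

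If $(P_v)_{v\in V}$ is a family of objects of $\cP(R)$ and $a=v_1\cdots v_k$ is a word, put $P_a=P_{v_1}\oplus\dots\oplus P_{v_k}$; we use the same notation for families of morphisms. A \emph{representation} $(P,\theta)$ of $\Pi$ over $R\in\pis$ consists of nonzero objects $P_v\in\cP(R)$ $(v\in V)$ and isomorphisms
\[
\theta_i:P_{a_i}\to P_{b_i}\qquad(1\le i\le n).
\]
Two representations $(P,\theta)$ and $(P',\theta')$ are \emph{equivalent} if there are isomorphisms $g_v:P_v\to P'_v$ $(v\in V)$ such that
\begin{equation}\label{eq:equiv}
g_{b_i}\theta_i\simh\theta'_ig_{a_i}\qquad(1\le i\le n).
\end{equation}
Let $X_\Pi(R)$ be the set of equivalence classes. A morphism $f:R\to R'$ in $\pis$ is injective, so applying it entrywise sends representations to representations. This gives a map $f_*:X_\Pi(R)\to X_\Pi(R')$ and makes $X_\Pi$ into a functor from $\pis$ to sets. The class $\rho$ of $(P,\theta)$ determines a group homomorphism
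\[
\kappa(\rho):G_\Pi\to K_0(R),\qquad [v]\mapsto[P_v].
\]

Consider the following moves on presentations.
\begin{itemize}
\item[(M1)] Reorder the relations, interchange the two sides of a relation, or permute the letters on one side of a relation.
\item[(M2)] Replace one relation $(a_i,b_i)$ by $(a_ic,b_id)$, where either $c=d$ is any word, or $(c,d)=(a_j,b_j)$ for some $j\neq i$.
\item[(M3)] Adjoin a new generator $w$ and a new relation $(wc,d)$, where $c$ and $d$ are words in $V$.
\end{itemize}

\begin{lem}\label{lem:moves}
If $\Pi'$ is obtained from $\Pi$ by one of these moves, then there is a natural bijection $X_\Pi\cong X_{\Pi'}$ which preserves the isomorphism class of $P_v$ for every $v\in V$.
\end{lem}
\begin{proof}
In each case we give a construction on representations which commutes with the entrywise action of homomorphisms, so naturality is automatic.

For (M1), reorder the $\theta_i$, invert one of them, or compose one of them with the isomorphism that permutes the summands. These operations are reversible and respect \eqref{eq:equiv}.

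For (M2), replace $\theta_i$ by $\theta_i\oplus\eta$, where $\eta:P_c\to P_d$ is the identity in the first case and $\theta_j$ in the second. By Proposition \ref{prop:cancel}, every representation of $\Pi'$ is equivalent to one obtained in this way. Now let $(P,\theta)$ and $(P',\theta')$ be representations of $\Pi$, and let $g_v:P_v\to P_v'$ be isomorphisms which satisfy \eqref{eq:equiv} at all indices other than $i$. In both cases $g_d\eta\simh\eta'g_c$. The remaining condition for $g$ to be an equivalence between the new representations is
\[
g_{b_i}\theta_i\oplus g_d\eta\simh\theta'_ig_{a_i}\oplus\eta'g_c.
\]
The second summands are homotopic, so by Proposition \ref{prop:cancel} this holds if and only if $g_{b_i}\theta_i\simh\theta'_ig_{a_i}$. Hence the map $X_\Pi(R)\to X_{\Pi'}(R)$ is well defined and bijective.

For (M3), define $X_{\Pi'}(R)\to X_\Pi(R)$ by forgetting $P_w$ and the new isomorphism $\theta_{n+1}:P_w\oplus P_c\to P_d$. This map is surjective by Lemma \ref{lem:factor} ii). Let $(P,\theta)$ and $(P',\theta')$ be representations of $\Pi'$, and let $(g_v)_{v\in V}$ be an equivalence between their restrictions to $\Pi$. By Proposition \ref{prop:cancel} there is an isomorphism $g_w:P_w\to P'_w$ such that
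\[
(\theta'_{n+1})^{-1}g_d\theta_{n+1}\simh g_w\oplus g_c.
\]
This is condition \eqref{eq:equiv} for the new relation, so the map is injective.
\end{proof}

\begin{thm}\label{thm:natural}
Let $\Pi$ and $\Pi'$ be square presentations and $\xi:G_\Pi\iso G_{\Pi'}$ an isomorphism. Then there is a natural bijection $\Theta:X_{\Pi'}\iso X_\Pi$ such that $\kappa(\Theta\rho)=\kappa(\rho)\xi$ for all $R\in\pis$ and $\rho\in X_{\Pi'}(R)$.
\end{thm}
\begin{proof}
As in the proof of Tietze's theorem, we first pass to a common set of generators. Let $V$ and $V'$ be the generators of $\Pi$ and $\Pi'$, put $W=V\sqcup V'$, and consider the surjection
\[
q:\Z^W\to G_{\Pi'},\qquad q(v)=\xi[v]\quad(v\in V),\qquad q(w)=[w]\quad(w\in V').
\]
For each $w\in V'$ choose words $c,d$ in $V$ with $q(w)=q(\bar d-\bar c)$, and adjoin to $\Pi$ the generator $w$ and the relation $(wc,d)$. Call the result $\Sigma$. The new relations just express the new generators in terms of the old ones, so $G_\Pi\cong G_\Sigma$. Under this identification $q$ induces $\xi$, which is injective; hence $N_\Sigma=\Ker q$. In the same way, adjoining the elements of $V$ to $\Pi'$ by (M3) gives a presentation $\Sigma'$ with $N_{\Sigma'}=\Ker q$. Both $\Sigma$ and $\Sigma'$ have generators $W$ and $|W|$ relations.

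We claim that $\Sigma$ and $\Sigma'$ are connected by moves (M1), (M2) and their inverses. On matrices, these moves realize the elementary row operations: exchanging two rows, changing the sign of a row, and adding one row to another. By Euclid's algorithm, such operations turn each of the two matrices into a basis of $\Ker q$ followed by zero rows. They also generate $\GL_k(\Z)$ for every $k$, and so carry any basis of $\Ker q$ to any other. We may thus assume that $\Sigma$ and $\Sigma'$ have the same matrix. If $(a,b)$ and $(a',b')$ are corresponding relations, then $\bar a+\bar b'=\bar a'+\bar b$. Move (M2) turns them into $(ab',bb')$ and $(a'b,b'b)$, which agree up to permutations of letters. This proves the claim.

Lemma \ref{lem:moves} now gives natural bijections
\[
X_{\Pi'}\cong X_{\Sigma'}\cong X_\Sigma\cong X_\Pi;
\]
let $\Theta$ be their composite. Given $\rho\in X_{\Pi'}(R)$, let $(P,\theta)$ represent its image in $X_\Sigma(R)$. The homomorphism $\Z^W\to K_0(R)$, $w\mapsto[P_w]$, vanishes on $N_\Sigma=\Ker q$, so it equals $hq$ for some $h:G_{\Pi'}\to K_0(R)$. Evaluating on $V'$ we get $h=\kappa(\rho)$, and evaluating on $V$ we get $h\xi=\kappa(\Theta\rho)$.
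\end{proof}

\begin{rem}
Even when $\Pi$ and $\Pi'$ come from graphs, the intermediate presentations need not. In particular we are free to interchange the two sides of a relation, which multiplies the determinant of the matrix by $-1$. This is why the determinant hypothesis of \cite{alps} plays no role here.
\end{rem}

\section{Lifting representations to algebra maps}\label{sec:maps}

Let $E$ be a finite graph. The algebra $L(E)$ is generated by pairwise orthogonal idempotents $v\in E^0$ and elements $e,e^*$ $(e\in E^1)$, subject to
\begin{equation}\label{eq:ck}
e=s(e)\,e\,r(e),\quad e^*=r(e)\,e^*s(e),\quad e^*f=\delta_{e,f}\,r(e),\quad v=\sum_{s(e)=v}ee^*,
\end{equation}
where the last relation is imposed when $v$ is not a sink. Its identity is $\sum_vv$. By \cite[Theorem 3.5]{amp}, the monoid of isomorphism classes in $\cP(L(E))$ is the commutative monoid with generators $[v]$ $(v\in E^0)$ and relations
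\begin{equation}\label{eq:amp}
[v]=\sum_{s(e)=v}[r(e)]\qquad(v\text{ not a sink}).
\end{equation}
We use two consequences: the vertices are nonzero, and $K_0(L(E))$ is the abelian group with the same generators and relations.

For the rest of this section, assume that $L(E)$ is purely infinite simple. Then $E$ has no sinks. Indeed, for a sink $v$ the relations give $vL(E)v=\ell v$, whereas the object $v$ is decomposable by Lemma \ref{lem:factor} ii). For each vertex $v$, list the edges $e_1,\dots,e_k$ with source $v$, and put $a_v=r(e_1)\cdots r(e_k)$. Let $\Pi_E$ be the square presentation with generators $E^0$ and relations $(a_v,v)$, $v\in E^0$. By \eqref{eq:amp}, $G_{\Pi_E}=K_0(L(E))$. We write $X_E$ for $X_{\Pi_E}$.

\begin{lem}\label{lem:univ}
Let $A$ be a unital algebra. To give a homomorphism $\phi:L(E)\to A$ is the same as to give pairwise orthogonal idempotents $p_v\in A$ and isomorphisms $\theta^\phi_v:p_{a_v}\to p_v$ in $\cP(A)$, for $v\in E^0$. Here $p_v=\phi(v)$ and $\theta^\phi_v$ is the row $(\phi(e_1),\dots,\phi(e_k))$.
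\end{lem}
\begin{proof}
The first two relations in \eqref{eq:ck} say that the row with entries $\phi(e_i)$ and the column with entries $\phi(e_i^*)$ are morphisms $p_{a_v}\to p_v$ and $p_v\to p_{a_v}$. The last two say that these morphisms are mutually inverse; the relation $e^*f=0$ for $s(e)\neq s(f)$ follows from orthogonality.
\end{proof}

If $\phi:L(E)\to R$ is a morphism in $\pis$, then each $\phi(v)$ is nonzero. So the data of Lemma \ref{lem:univ} form a representation of $\Pi_E$; write $\cl{\phi}\in X_E(R)$ for its class. For every $f:R\to R'$ in $\pis$ we have
\begin{equation}\label{eq:class}
f_*\cl{\phi}=\cl{f\phi},\qquad\kappa(\cl{\phi})=K_0(\phi).
\end{equation}

\begin{prop}\label{prop:lift}
Let $R\in\pis$ and $\rho\in X_E(R)$. Then $\rho=\cl{\phi}$ for some nonzero homomorphism $\phi:L(E)\to R$. If $\kappa(\rho)[1_{L(E)}]=[1_R]$, then $\phi$ can be taken unital.
\end{prop}
\begin{proof}
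Let $(P,\theta)$ represent $\rho$ and put $Q=\bigoplus_vP_v$. By Lemma \ref{lem:factor} there are $x:Q\to R$ and $y:R\to Q$ with $yx=1_Q$. Their components $x_v:P_v\to R$ and $y_v:R\to P_v$ satisfy $y_vx_v=1_{P_v}$ and $y_vx_w=0$ for $v\ne w$. Thus the elements $p_v=x_vy_v\in R$ are pairwise orthogonal idempotents with sum $xy$, and $x_v:P_v\to p_v$ is an isomorphism. Transport each $\theta_v$ along these isomorphisms and apply Lemma \ref{lem:univ}. We obtain $\phi$ with $\cl{\phi}=\rho$ and $\phi(1)=xy$.

If $\kappa(\rho)[1_{L(E)}]=[1_R]$, then $Q$ and $R$ are stably isomorphic, and hence isomorphic by Proposition \ref{prop:cancel}. So we may take $x$ to be an isomorphism, and then $\phi(1)=1$.
\end{proof}

If $x,y$ are elements of a unital algebra with $yx=1$, write $\ad(x,y)$ for the endomorphism $a\mapsto xay$. For a unit $u$, put $\ad(u)=\ad(u,u^{-1})$.

\begin{prop}\label{prop:unique}
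Let $\alpha$ be a nonzero endomorphism of $L(E)$ such that $\cl{\alpha}=\cl{\id_{L(E)}}$. Then $\alpha\simh_{M_2}\id_{L(E)}$. If $\alpha$ is unital, then $\alpha\simh\ad(u)$ for some unit $u\in L(E)$.
\end{prop}
\begin{proof}
By hypothesis there are isomorphisms $g_v:v\to\alpha(v)$ in $\cP(L(E))$ such that $g_v\theta^{\id}_vg_{a_v}^{-1}\simh\theta^\alpha_v$. Here $g_v\in\alpha(v)L(E)v$ and $g_v^{-1}\in vL(E)\alpha(v)$. Put $x=\sum_vg_v$ and $y=\sum_vg_v^{-1}$; then $yx=1$ and $xy=\alpha(1)$. The endomorphism $\beta=\ad(x,y)$ satisfies $\beta(v)=\alpha(v)$ and $\beta(e)=g_{s(e)}eg_{r(e)}^{-1}$, so $\theta^\beta_v\simh\theta_v^\alpha$ for all $v$. Apply Lemma \ref{lem:univ} with $A=L(E)[t]$ to the constant idempotents $\alpha(v)$ and to homotopies from $\theta^\beta_v$ to $\theta^\alpha_v$. This gives $\beta\simh\alpha$. If $\alpha$ is unital, then $y=x^{-1}$, which proves the second assertion.

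It remains to check the standard fact that $\ad(x,y)\simh_{M_2}\id$. The invertible matrix
\[
U(t)=\begin{bmatrix}1&tx\\0&1\end{bmatrix}\begin{bmatrix}1&0\\-ty&1\end{bmatrix}\begin{bmatrix}1&tx\\0&1\end{bmatrix}
\]
satisfies
\[
U(0)=1,\qquad U(1)=\begin{bmatrix}1-xy&x\\-y&0\end{bmatrix},\qquad U(1)^{-1}=\begin{bmatrix}1-xy&-x\\y&0\end{bmatrix}.
\]
Hence $a\mapsto U(t)\diag(0,a)U(t)^{-1}$ is a homotopy from $a\mapsto\diag(0,a)$ to $\iota_2\ad(x,y)$. The same formula with $x=y=1$ is a homotopy from $a\mapsto\diag(0,a)$ to $\iota_2$.
\end{proof}

\section{The classification theorem}\label{sec:main}

\begin{thm}\label{thm:main}
Let $E$ and $F$ be finite graphs with $L(E),L(F)\in\pis$, and let $\xi:K_0(L(E))\iso K_0(L(F))$. Then $\xi$ and $\xi^{-1}$ are induced by nonzero homomorphisms $\phi:L(E)\to L(F)$ and $\psi:L(F)\to L(E)$ with $\psi\phi\simh_{M_2}\id_{L(E)}$ and $\phi\psi\simh_{M_2}\id_{L(F)}$. If $\xi[1_{L(E)}]=[1_{L(F)}]$, they are induced by unital homomorphisms with $\psi\phi\simh\id_{L(E)}$ and $\phi\psi\simh\id_{L(F)}$.
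\end{thm}
\begin{proof}
Let $\Theta:X_F\iso X_E$ be the natural bijection that Theorem \ref{thm:natural} associates to $\xi$. By Proposition \ref{prop:lift} there are nonzero homomorphisms $\phi$ and $\psi$ such that
\[
\cl{\phi}=\Theta\cl{\id_{L(F)}}\in X_E(L(F)),\qquad \cl{\psi}=\Theta^{-1}\cl{\id_{L(E)}}\in X_F(L(E)).
\]
The map $\kappa$ sends these two classes to $\xi$ and $\xi^{-1}$, so $K_0(\phi)=\xi$ and $K_0(\psi)=\xi^{-1}$. By \eqref{eq:class} and the naturality of $\Theta$,
\[
\cl{\psi\phi}=\psi_*\Theta\cl{\id_{L(F)}}=\Theta\psi_*\cl{\id_{L(F)}}=\Theta\cl{\psi}=\cl{\id_{L(E)}}.
\]
Symmetrically, $\cl{\phi\psi}=\cl{\id_{L(F)}}$. The first assertion now follows from Proposition \ref{prop:unique}.

Suppose that $\xi[1_{L(E)}]=[1_{L(F)}]$. Then Proposition \ref{prop:lift} allows us to take $\phi$ and $\psi$ unital, and Proposition \ref{prop:unique} gives units $u\in L(E)$ and $u'\in L(F)$ with $\psi\phi\simh\ad(u)$ and $\phi\psi\simh\ad(u')$. Put $\psi_1=\ad(u)^{-1}\psi$ and $\psi_2=\psi\ad(u')^{-1}$. Then $\psi_1\phi\simh\id_{L(E)}$ and $\phi\psi_2\simh\id_{L(F)}$. It follows that $\psi_1\simh\psi_1\phi\psi_2\simh\psi_2$, and so $\phi\psi_1\simh\id_{L(F)}$ too. Since $\psi_1$ is unital and inner automorphisms act trivially on $K_0$, the pair $\phi,\psi_1$ has all the required properties.
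\end{proof}

\begin{thebibliography}{99}

\bibitem{aas} G.~Abrams, P.~Ara and M.~Siles Molina, \emph{Leavitt path algebras}, Lecture Notes in Math. 2191, Springer, 2017.

\bibitem{alps} G.~Abrams, A.~Louly, E.~Pardo and C.~Smith, \emph{Flow invariants in the classification of Leavitt path algebras}, J. Algebra \textbf{333} (2011), 202--231.

\bibitem{agp} P.~Ara, K.~R.~Goodearl and E.~Pardo, \emph{$K_0$ of purely infinite simple regular rings}, $K$-Theory \textbf{26} (2002), 69--100.

\bibitem{amp} P.~Ara, M.~A.~Moreno and E.~Pardo, \emph{Nonstable $K$-theory for graph algebras}, Algebr. Represent. Theory \textbf{10} (2007), 157--178.

\bibitem{arn} G.~Arnone, \emph{Graded homotopy classification of Leavitt path algebras over finite primitive graphs}, Rev. Mat. Iberoam. \textbf{41} (2025), 913--952.

\bibitem{berg} G.~M.~Bergman, \emph{Coproducts and some universal ring constructions}, Trans. Amer. Math. Soc. \textbf{200} (1974), 33--88.

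\bibitem{inv} G.~Corti\~nas, \emph{Classifying Leavitt path algebras up to involution preserving homotopy}, arXiv:2101.05777.

\bibitem{ch} G.~Corti\~nas and R.~Hazrat, \emph{Classification conjectures for Leavitt path algebras}, arXiv:2401.04262.

\bibitem{cm1} G.~Corti\~nas and D.~Montero, \emph{Algebraic bivariant $K$-theory and Leavitt path algebras}, J. Noncommut. Geom. \textbf{15} (2021), 113--146.

\bibitem{cm2} G.~Corti\~nas and D.~Montero, \emph{Homotopy classification of Leavitt path algebras}, Adv. Math. \textbf{362} (2020), 106961. Numbering as in arXiv:1806.09242.

\bibitem{cuntz} J.~Cuntz, \emph{The classification problem for the $C^*$-algebras $\mathcal{O}_A$}, in: Geometric methods in operator algebras (Kyoto, 1983), Pitman Res. Notes Math. Ser. 123, Longman, 1986, 145--151.

\bibitem{franks} J.~Franks, \emph{Flow equivalence of subshifts of finite type}, Ergodic Theory Dynam. Systems \textbf{4} (1984), 53--66.

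\bibitem{mm} P.~Menal and J.~Moncasi, \emph{$K_1$ of von Neumann regular rings}, J. Pure Appl. Algebra \textbf{33} (1984), 295--312.

\bibitem{preu} R.~Preusser, \emph{Moves for Bergman algebras}, arXiv:2407.00208.

\bibitem{ror} M.~R\o rdam, \emph{Classification of Cuntz--Krieger algebras}, $K$-Theory \textbf{9} (1995), 31--58.

\end{thebibliography}

\end{document}
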